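\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\accel}{\mathsf{accel}}
\newcommand{\Fk}{\mathsf{forks}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\unsat}{\mathsf{unsat}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\imp}{\Longrightarrow}
\renewcommand{\phi}{\varphi}
\newenvironment{proofsketch}{\par\noindent\emph{Proof (sketch).}\ }{\qed\par\medskip}

\title{The Exact Power of Nested Acceleration\\ for Constrained Horn Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Acceleration-based solvers for \emph{Constrained Horn Clauses} (CHCs) learn clauses that summarize loops, and then accelerate the learned clauses again. We determine when this process terminates, for linear and non-linear CHCs over linear integer arithmetic and a calculus that only accelerates loops which add a constant vector. The calculus computes the least model if and only if the atoms of this model have a family of proofs that is definable in Presburger arithmetic. Moreover, $k$ levels of nesting suffice if and only if these proofs can be chosen of size $O(n^k)$. As a consequence, acceleration is complete for all deterministic terminating integer programs: it finds their reachability relation whenever linear arithmetic can express it. This extends to nondeterministic programs with polynomially many runs, and to recursive programs with polynomial running time and a definable call relation. For deterministic programs with cyclic runs, no algorithm is complete in this sense.
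\end{abstract}

\section{Introduction}

Many verification tools translate a program and its specification into \emph{Constrained Horn Clauses} (CHCs), which are satisfiable if the program is safe \cite{bgmr}. The difficulty in solving them lies in recursion. Plain resolution unrolls a recursive clause once per iteration, so it often diverges on satisfiable problems.

\emph{Acceleration techniques} replace a loop by one clause that describes any number of its iterations. Frohn and Giesl's calculus ADCL \cite{adcl} interleaves acceleration with resolution for linear CHCs. Since learned clauses take part in later accelerations, it can handle nested loops. Its authors show that it may diverge, ask whether it terminates on flattable systems, and leave the construction of models and the treatment of non-linear CHCs open. Behind these problems lies a basic question: \emph{which programs can be solved by acceleration?} The result must of course be expressible in the underlying logic. For Petri nets, Leroux proved that this is also sufficient, even without nesting \cite{leroux}. To our knowledge, there was no comparable result for general integer programs or for nested acceleration.

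In this paper, we answer the question for linear integer arithmetic (LIA). We study a calculus with a very simple acceleration rule, which only applies to loops that add a constant vector, called a \emph{shift}.

\begin{example}\label{ex:triangle}
The following CHCs describe two nested loops.
\begin{align*}
\top &\imp \F(0,0) & \F(X,Y)\land Y<X &\imp \F(X,Y+1)\\
\F(X,X) &\imp \F(X+1,0) & \F(X,Y)\land Y>X &\imp \bot
\end{align*}
Accelerating the inner loop with the shift $(0,1)$ gives
\begin{equation}\label{eq:inner}
\F(X,Y)\land N>0\land Y+N\le X\imp \F(X,Y+N).
\end{equation}
The resolvent of \eqref{eq:inner} and $\F(X,X)\imp\F(X+1,0)$ leads from $(X,0)$ to $(X+1,0)$ if $X>0$. Accelerating it with the shift $(1,0)$ gives
\begin{equation}\label{eq:outer}
\F(X,0)\land X>0\land N>0\imp \F(X+N,0).
\end{equation}
A few resolution steps now yield the least model $0\le Y\le X$, so the CHCs are satisfiable. We used two levels of acceleration, and the only proof of $\F(n,0)$ from the original clauses has $\Theta(n^2)$ steps. We will see that these two numbers always agree.
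\end{example}

Call a family of proof trees \emph{definable} if its nodes, their order, and their labels are described by LIA formulas. Our results are as follows.
\begin{itemize}
\item On a satisfiable CHC problem, linear or not, fair derivations terminate iff the least model has a definable family of proofs (Thm.~\ref{thm:termination}). They then return the least model as a formula. The calculus is not told these proofs and does not guess invariants.
\item Exactly $k$ levels of nesting are needed if $k$ is the least exponent for which such proofs of size $O(n^k)$ exist (Thm.~\ref{thm:depth}). Neither result changes if one adds other acceleration techniques whose intermediate states are definable.
\item For every deterministic terminating program, the calculus computes the reachability relation iff this relation is expressible in LIA (Cor.~\ref{cor:loops}). It suffices that there are polynomially many runs between any two states. Cor.~\ref{cor:unique} gives a similar criterion for recursive programs.
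\item The hypotheses are needed. With $n^{O(\log n)}$ runs, the calculus can fail (Ex.~\ref{ex:quasi}). For deterministic programs with cycles, every algorithm fails on some input (Thm.~\ref{thm:uncomputable}).
\end{itemize}

Sect.~\ref{sec:prelim} fixes notation. Sect.~\ref{sec:calculus} presents the calculus and characterizes its power, and Sect.~\ref{sec:programs} applies the characterization to programs. Sect.~\ref{sec:related} discusses related work. Where the text only sketches a proof, the full proof is in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Presburger Arithmetic.}
A set, relation, or function over the integers is \emph{definable} if it is first-order definable in $(\ZZ,+,<)$. A family of sets $(A_p)_{p\in P}$ is definable if $P$ and $\{(p,z)\mid z\in A_p\}$ are. For $z\in\ZZ^e$, let $\norm z=\max(1,|z_1|,\dots,|z_e|)$. Constants hidden in $O(\cdot)$ do not depend on the parameter of a family. We use the following known facts, all of which are recalled in \cite{pz22}.
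\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P:qe} The theory is decidable. Every definable set is a Boolean combination of linear inequalities and congruences.
\item\label{P:simple} Every definable set is a finite union of \emph{simple} sets $\{b+Un\mid n\in\NN^m\}$, where $b$ is an integer vector and $U$ is an integer matrix with linearly independent columns \cite{gs,ito}.
\item\label{P:choice} For every definable family of non-empty sets, there is a definable function that chooses an element of each set, and the choice depends only on the set. Every definable function $f$ is affine on each part of some finite partition of its domain into definable sets. Thus $\norm{f(p)}=O(\norm p)$. In particular, in a definable family of finite sets, the elements of $A_p$ have norm $O(\norm p)$.
\item\label{P:count} For every definable family of finite sets $(A_p)_{p\in P}$, one can partition $P$ into finitely many definable sets on each of which $|A_p|$ is a polynomial in $p$ with rational coefficients \cite{woods}, \cite[Cor.~5.1]{pz20}.
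\end{enumerate}

\paragraph{Constrained Horn Clauses.}
We fix one predicate $\F$ of arity $d$. A \emph{definite clause} has the form
\[
\F(X_1)\land\dots\land\F(X_r)\land\psi\imp\F(Y),
\]
where $X_1,\dots,X_r,Y$ are disjoint vectors of distinct variables. The \emph{condition} $\psi$ is a conjunction of linear inequalities with integer coefficients. It may contain further variables $Z$, which are called \emph{local}. The clause is a \emph{fact} if $r=0$ and \emph{linear} if $r=1$. A \emph{query} has the head $\bot$ instead of $\F(Y)$. A \emph{CHC problem} is a finite set of definite clauses and queries.

This format is no restriction. Several predicates can be merged by means of an extra argument. By \ref{P:qe}, a clause with an arbitrary LIA condition can be split into finitely many clauses as above, where local variables express the congruences. In examples, we allow terms as arguments.

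We identify the atom $\F(a)$ with the vector $a\in\ZZ^d$. A \emph{ground instance} of a definite clause is an implication $b_1,\dots,b_r\imp a$ such that $\psi$ holds for $X_i=b_i$, $Y=a$, and some values of the local variables. So the ground instances of facts are atoms. A set of implications is \emph{covered} by a set of clauses $\Gamma$ if each of them is a ground instance of a clause in $\Gamma$. A clause is covered if its ground instances are.

A \emph{$\Gamma$-proof} of $a$ is a finite ordered tree whose nodes are labeled with atoms and whose root has the label $a$. For every node with label $c$ and children labeled $b_1,\dots,b_r$, the implication $b_1,\dots,b_r\imp c$ must be covered by $\Gamma$. The \emph{least model} $M(\Phi)$ is the set of atoms that have a $\Phi$-proof. It is contained in every model of $\Phi$, and $\Phi$ is satisfiable iff $M(\Phi)$ satisfies all queries.

To \emph{resolve} two definite clauses, rename them apart, identify the head of one with a body atom of the other, replace this atom by the body of the first clause, and conjoin the conditions. We write $\res(\Gamma)$ for the closure of the definite clauses of $\Gamma$ under resolution.

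\paragraph{Acceleration Techniques.}
Accelerating a linear clause $\phi$ yields a linear clause whose ground instances stand for repeated applications of $\phi$. We consider techniques that can name the intermediate states.

\begin{definition}[Traceable Acceleration]\label{def:traceable}
A linear clause $\phi'$ is a \emph{traceable acceleration} of a linear clause $\phi$ if there are definable functions $(x,y)\mapsto N\ge1$ and $(x,y,t)\mapsto x_t$ with the following property. For every ground instance $x\imp y$ of $\phi'$, we have $x_0=x$ and $x_N=y$, and $x_t\imp x_{t+1}$ is a ground instance of $\phi$ for all $0\le t<N$.
\end{definition}

For example, suppose that $\phi$ is deterministic and that its $N$-fold composition is definable as a relation in $N$, $x$, and $y$. Then the clauses that describe its transitive closure are traceable accelerations: choose $N$ by \ref{P:choice} and let $x_t$ be the $t$-th successor of $x$. This includes the affine loops with the finite monoid property \cite{fl02}.

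\section{Clause Learning with Nested Acceleration}\label{sec:calculus}

We introduce the acceleration rule and definable proofs in Sect.~\ref{sec:concepts}, define the calculus in Sect.~\ref{sec:rules}, and state its properties in Sect.~\ref{sec:properties}.

\subsection{Shifts and Definable Proofs}\label{sec:concepts}

Our acceleration rule checks the condition of a loop only in the first and the last iteration. It shifts the local variables as well, so it needs no quantifier elimination and never leaves LIA.

\begin{definition}[Shift Acceleration]\label{def:shift}
Let $\phi$ be the clause $\F(X)\land\psi(X,Y,Z)\imp\F(Y)$, and let $v$ and $w$ be integer vectors of the same lengths as $X$ and $Z$. Then $\accel_{v,w}(\phi)$ is the linear clause with body $\F(X)$, head $\F(Y)$, and condition
\begin{align*}
&N>0\ \land\ Y=X+Nv\ \land\ \psi(X,\,X+v,\,Z)\\
&\quad{}\land\ \psi\big(X+(N-1)v,\ X+Nv,\ Z+(N-1)w\big),
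\end{align*}
where $N$ is a fresh local variable. Let $\acc(\Gamma)$ be the set of all $\accel_{v,w}(\phi)$ with $\phi\in\res(\Gamma)$ linear.
\end{definition}

Suppose that $x$, $N$, and $z$ satisfy this condition. For $0\le t<N$, the integer point $(x+tv,\,x+(t+1)v,\,z+tw)$ lies on the segment between two solutions of $\psi$, so it is a solution too. As $N$ can be chosen definably, $\accel_{v,w}(\phi)$ is a traceable acceleration of $\phi$.

\begin{definition}[Depth]\label{def:depth}
For a CHC problem $\Phi$, let
\[
D_0=\res(\Phi)\qquad\text{and}\qquad D_{k+1}=\res\big(D_k\cup\acc(D_k)\big).
\]
The \emph{depth} of a set $S$ of atoms is the least $k$ such that $S$ is covered by finitely many facts from $D_k$, and $\infty$ if there is no such $k$. We define $D_k^{\mathit{tr}}$ like $D_k$, but allow all traceable accelerations.
\end{definition}

So depth $0$ means bounded unrolling, and depth $1$ means acceleration without nesting. The next notion does not mention acceleration at all.

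\begin{definition}[Definable Proofs]\label{def:proofs}
Let $S\subseteq\ZZ^d$ be definable. A \emph{definable family of $\Gamma$-proofs} for $S$ assigns to each $a\in S$ a $\Gamma$-proof $T_a$ of $a$ whose nodes are vectors of some fixed length. The following relations between $a$, $u$, $u'$, and $x$ must be definable: $u$ is a node of $T_a$; $u$ is an ancestor of $u'$ in $T_a$; $u$ is a sibling to the left of $u'$ in $T_a$; $u$ has the label $x$ in $T_a$. The family has \emph{degree} $k\in\NN$ if $T_a$ has $O(\norm a^k)$ nodes.
\end{definition}

By \ref{P:choice}, a family whose nodes have $e$ coordinates has degree $e$. In Ex.~\ref{ex:triangle}, take as nodes of $T_a$ all pairs $(x,y)$ with $0\le y\le x$ that are lexicographically at most $a$. Label each pair with itself, and let larger pairs be ancestors of smaller ones. This is a definable family of degree $2$.

\subsection{The Shift Calculus}\label{sec:rules}

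A \emph{state} is a CHC problem $\Pi$ that contains the input problem $\Phi$. Let $I(\Pi)$ be the set of ground instances of the facts in $\Pi$. It is given by an existential LIA formula.

\begin{definition}[Shift Calculus]\label{def:calculus}
Derivations start in the state $\Phi$ and use the following rules.
\begin{gather*}
\frac{\phi\in\res(\Pi)\text{ is a fact}}{\Pi\leadsto\Pi\cup\{\phi\}}\ (\textsc{Step})
\qquad
\frac{\phi\in\acc(\Pi)}{\Pi\leadsto\Pi\cup\{\phi\}}\ (\textsc{Accelerate})\\[1ex]
\frac{I(\Pi)\text{ violates a query}}{\Pi\leadsto\unsat}\ (\textsc{Refute})
\qquad
\frac{I(\Pi)\text{ is a model of }\Phi}{\Pi\leadsto\sat}\ (\textsc{Prove})
\end{gather*}
\end{definition}

The premises of \textsc{Refute} and \textsc{Prove} are decidable by \ref{P:qe}. Non-linear clauses need no rule of their own. Resolving all but one of their body atoms with facts makes them linear, and then they can be accelerated.

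\begin{example}\label{ex:mccarthy}
McCarthy's 91 function is described by
\begin{align*}
X>100&\imp\F(X,X-10),\\
\F(X+11,Z)\land\F(Z,Y)\land X\le100&\imp\F(X,Y).
\end{align*}
By \textsc{Step}, we learn $\F(X,91)$ for the twelve values $90\le X\le101$. Resolving the second body atom with $\F(91,91)$ gives the linear clause $\F(X+11,91)\land X\le100\imp\F(X,91)$. We accelerate it with the shift $(-11,0)$ and learn $\F(X,91)$ for all $X\le 89$. Now \textsc{Prove} applies.
\end{example}

\begin{definition}[Fair Derivation]\label{def:fair}
A derivation is \emph{fair} if it ends in $\sat$ or $\unsat$, or if it is infinite and satisfies two conditions. First, \textsc{Refute} and \textsc{Prove} are never applicable. Second, every clause that could be learned in some state is covered by some later state.
\end{definition}

A fair derivation can be generated by dovetailing over all resolvents and shifts. Clauses that are already covered may be skipped.

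\subsection{Properties of the Calculus}\label{sec:properties}

We begin with the expected properties.

\begin{theorem}[Soundness and Refutational Completeness]\label{thm:sound}
If $\Phi\leadsto^*\Pi\leadsto\sat$, then $\Phi$ is satisfiable and $I(\Pi)=M(\Phi)$. If $\Phi\leadsto^*\unsat$, then $\Phi$ is unsatisfiable. If $\Phi$ is unsatisfiable, then every fair derivation ends in $\unsat$.
\end{theorem}

The heart of the paper is the next lemma. One round of acceleration lowers the degree of \emph{any} definable family of proofs.

\begin{lemma}[Compression]\label{lem:compress}
Let $\Pi$ be finite and $k\ge1$. If $S$ has a definable family of $\Pi$-proofs of degree $k$, then it has a definable family of $\Pi'$-proofs of degree $k-1$, for some finite $\Pi'\subseteq\res(\Pi\cup\acc(\Pi))$.
\end{lemma}
\begin{proofsketch}
Traverse $T_a$ depth-first. Every long stretch of the traversal contains two nodes $z$ and $z+v$, with $v$ from a fixed finite set. The position of a node in the traversal is piecewise polynomial by \ref{P:count}. So on each piece, the statement ``$z+v$ comes exactly $j$ steps after $z$'' is a polynomial equation. Along a line in direction $v$, it holds everywhere or at boundedly many points. Hence a repetition that has started breaks only boundedly often per line, and there are just $O(\norm a^{k-1})$ lines. We keep the nodes where a repetition breaks, together with the branching points between them. What remains are subtrees of bounded size and periodic paths, and the paths are covered by shift accelerations.
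\end{proofsketch}

\begin{theorem}[Depth Equals Degree]\label{thm:depth}
For every CHC problem $\Phi$, every definable $S\subseteq\ZZ^d$, and every $k\in\NN$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $S$ has depth at most $k$.
\item $S$ is covered by finitely many facts from $D_k^{\mathit{tr}}$.
\item $S$ has a definable family of $\Phi$-proofs of degree $k$.
\end{enumerate}
\end{theorem}
\begin{proofsketch}
Shift accelerations are traceable, so (a) implies (b). Expanding a traceable acceleration preserves definability and raises the degree by at most one, so (b) implies (c). To get from (c) to (a), apply Lemma~\ref{lem:compress} $k$ times.
\end{proofsketch}

Thus no traceable technique can cover more than shifts do, and it cannot even save a level of nesting. Termination also does not depend on a clever strategy.

\begin{theorem}[Termination]\label{thm:termination}
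For a satisfiable CHC problem $\Phi$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some derivation ends in $\sat$.
\item Every fair derivation ends in $\sat$.
\item $M(\Phi)$ has finite depth.
\item $M(\Phi)$ is definable and has a definable family of $\Phi$-proofs.
\end{enumerate}
\end{theorem}

For example, call a linear problem \emph{flattable} if there are finitely many sequences of clauses $w_1,\dots,w_m$ such that every atom of $M(\Phi)$ is reached from a fact along a sequence in $w_1^*\cdots w_m^*$ (cf.\ \cite{fast}). If each $w_i$ is a deterministic loop with a definable $N$-fold composition, then Thm.~\ref{thm:depth}~(b) holds with $k=1$. So every fair derivation terminates. By \cite{leroux}, this applies to all Petri nets with a semilinear reachability set.

\section{Applying the Calculus to Programs}\label{sec:programs}

Thm.~\ref{thm:termination} speaks about proofs. We now derive criteria that only refer to reachability and to the number of runs.

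\subsubsection*{Programs with Few Runs.}
The \emph{dependency graph} of $\Phi$ has the vertices $M(\Phi)$. It has an edge $(a,i,b_i)$ from $a$ to $b_i$ whenever $\Phi$ has a ground instance $b_1,\dots,b_r\imp a$ with $b_1,\dots,b_r\in M(\Phi)$ and $1\le i\le r$. A \emph{path} is a possibly empty sequence of consecutive edges. We write $a\succeq b$ if $a,b\in M(\Phi)$ and there is a path from $a$ to $b$.

\begin{theorem}[Few Paths]\label{thm:paths}
Suppose that $\succeq$ is definable and that $O(\norm a^k)$ paths start in each $a\in M(\Phi)$. Then $M(\Phi)$ has a definable family of $\Phi$-proofs of degree $k$.
\end{theorem}
\begin{proofsketch}
Suppose that paths can split and merge again arbitrarily often in a row. Then there are $k+1$ consecutive sections with at least $t$ alternatives each, and by definability they occur already at norm $O(t)$. This gives too many paths. So every path is determined by boundedly many of its vertices and edges, which serve as its name. The named paths are the nodes of the required proofs.
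\end{proofsketch}

\begin{corollary}[Unique Proofs]\label{cor:unique}
Suppose that every $a\in M(\Phi)$ has exactly one $\Phi$-proof $T_a$. Then $M(\Phi)$ has depth at most $k$ iff $\succeq$ is definable and $T_a$ has $O(\norm a^k)$ nodes.
\end{corollary}
\begin{proof}
Each $a\in M(\Phi)$ is the head of exactly one ground instance with body in $M(\Phi)$. So the paths from $a$ correspond to the nodes of $T_a$, and $a\succeq b$ means that $b$ is a label in $T_a$. Now ``if'' follows from Thms.~\ref{thm:paths} and~\ref{thm:depth}. For ``only if'', note that $M(\Phi)$ is definable if its depth is finite. By Thm.~\ref{thm:depth}, $(T_a)_a$ is then a definable family of degree $k$.\qed
\end{proof}

This applies to deterministic recursive programs, encoded as in Ex.~\ref{ex:mccarthy}. An atom consists of a terminating call and its result, $T_a$ is the call tree, and $\succeq$ is the transitive call relation. So the calculus computes the procedure summaries iff this relation is definable and the running time is polynomial in the absolute values of the arguments and results. The depth is the degree of the running time.

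\subsubsection*{Reachability Relations.}
An iterative program with arbitrary control flow is a definable relation $R\subseteq\ZZ^d\times\ZZ^d$, where one coordinate may hold the program counter. A \emph{run} is a sequence of states in which consecutive states are related by $R$. We call $R$ \emph{deterministic} if it is a partial function, and \emph{acyclic} if no run repeats a state. Terminating programs are acyclic. Let $\Phi_R$ be the CHC problem of arity $2d$ given by
\[
\top\imp\F(X,X)\qquad\text{and}\qquad\F(X,Y)\land R(Y,Y')\imp\F(X,Y').
\]
Its least model is the reflexive-transitive closure $R^*$, and the proofs of $(x,y)$ are the runs from $x$ to $y$.

\begin{corollary}[Completeness for Programs]\label{cor:loops}
Let $R\subseteq\ZZ^d\times\ZZ^d$ be definable.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the number of runs from $x$ to $y$ is bounded by a polynomial in $\norm{(x,y)}$. Then fair derivations from $\Phi_R$ terminate iff $R^*$ is definable. In that case, $R^*$ has depth at most $d$.
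\item This holds in particular if $R$ is deterministic and acyclic. If $R^*$ is definable, its depth is then the least $k$ such that the run from $x$ to $y$ has length $O(\norm{(x,y)}^k)$.
\item Let $R$ be any deterministic relation, and let $R'$ be $R$ with an added step counter. Then $\{(N,x,y)\mid(x,y)\in R^N\}$ is definable iff $M(\Phi_{R'})$ has depth at most $1$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) If a derivation terminates, then $R^*$ is definable by Thm.~\ref{thm:sound}. Conversely, let $R^*$ be definable. We have $(x,y)\succeq(x',z)$ iff $x'=x$ and $x\,R^*z\,R^*y$, so $\succeq$ is definable. As there are finitely many runs from $x$ to $y$, none of them repeats a state, and $\{z\mid x\,R^*z\,R^*y\}$ is finite. By \ref{P:choice}, this set has $O(\norm{(x,y)}^d)$ elements, which bounds the length of the runs. The paths from $(x,y)$ are the suffixes of these runs, so their number is polynomial. Thm.~\ref{thm:paths} gives a definable family of proofs. Its members are runs, so it has degree $d$. Now apply Thms.~\ref{thm:depth} and~\ref{thm:termination}.

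(b) There is at most one run from $x$ to $y$, so (a) and Cor.~\ref{cor:unique} apply.

(c) The relation $R'$ is deterministic and acyclic, its closure is definable iff the given set is, and its runs have linear length. Apply (b).\qed
\end{proof}

\begin{example}\label{ex:hierarchy}
Let $R$ be the lexicographic successor relation on $\{x\in\ZZ^d\mid x_1\ge\dots\ge x_d\ge0\}$. On this set, $R^*$ is the lexicographic order. The run from $0$ to $(n,0,\dots,0)$ has length $\Theta(n^d)$. So the depth is exactly $d$. Hence the bound in Cor.~\ref{cor:loops}~(a) is tight, and the hierarchy of depths is strict.
\end{example}

\subsubsection*{Limits.}
Slightly more than polynomially many runs can defeat the calculus.

\begin{example}\label{ex:quasi}
Let $R=\{(x,y)\mid x\ge1,\ 2x\le y\le3x\}$. In $m$ steps, $x\ge1$ reaches exactly the integers in $[2^mx,3^mx]$. For $m\ge2$, these intervals cover $[4x,\infty)$, so $R^*$ is definable. There are $y^{O(\log y)}$ runs from $x$ to $y$. Every run from $1$ to $y$ has $\Theta(\log y)$ steps. By \ref{P:count}, the size of a definable proof is piecewise polynomial in $y$, so it cannot grow like this. Hence no derivation from $\Phi_R$ terminates.
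\end{example}

Acyclicity cannot be dropped from Cor.~\ref{cor:loops}~(b) either, whichever algorithm one uses.

\begin{theorem}[Cyclic Programs]\label{thm:uncomputable}
No algorithm outputs a formula for $R^*$ whenever it is given a formula for a deterministic relation $R$ whose closure $R^*$ is definable.
\end{theorem}
\begin{proofsketch}
From a counter machine, we construct a definable permutation of a finite set for each $n$. It is a single cycle, unless the machine halts in exactly $n$ steps. So the closure is definable in any case, and it reveals whether the machine halts.
\end{proofsketch}

\section{Related Work and Conclusion}\label{sec:related}

\subsubsection*{Related Work.}
Our starting point is ADCL \cite{adcl}, from which we take the idea of learning accelerated resolvents and accelerating them again. Nested acceleration is also used in \cite{flata,abmc}. ADCL searches depth-first with blocking clauses, is restricted to linear CHCs, and relies on an exact acceleration oracle that may leave LIA. Our calculus has a weaker acceleration rule and uses fair saturation instead. So we do not settle whether ADCL itself terminates on flattable systems. Without \textsc{Accelerate}, our calculus is essentially forward constrained resolution, whose refutational completeness under fair strategies is shown in \cite{wer}.

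Accelerating translations goes back to Boigelot and Wolper \cite{bw}, and checking a guard only in the first or last iteration is a standard device \cite{frohn20}. Larger classes of single loops with definable closures include difference bounds \cite{cj}, octagons \cite{bgi}, and finite monoid loops \cite{fl02}. Bardin et al.\ \cite{fast} showed that acceleration without nesting succeeds precisely on flattable systems. Flattability was then established for particular models, such as two-dimensional vector addition systems with states \cite{ls}, semilinear Petri nets \cite{leroux}, and semilinear priority vector addition systems \cite{guttenberg}. These theorems allow exponentially many runs, so Cor.~\ref{cor:loops} does not imply them. In turn, Cor.~\ref{cor:loops} allows arbitrary definable guards and updates, and it covers systems that are not flattable.

For recursive programs, Ganty, Iosif, and Kone\v{c}n\'y \cite{gik} combine acceleration with a bound on the index of derivations, and prove completeness for a class of bounded periodic programs. Bounds on the dimension of proof trees are used for CHCs in \cite{kgg}. Thm.~\ref{thm:termination} gives a necessary and sufficient condition.

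Kelly et al.\ \cite{kprs} check by a fixed point equation whether a candidate is the exact transitive closure of an acyclic relation. Under the hypotheses of Cor.~\ref{cor:loops}~(a), one can therefore also find a definable closure by enumerating all formulas. What is new is that acceleration finds it, and how deeply it must be nested.

Mathematically, the closest work is that of Pakhomov and Zapryagaev \cite{pz20,pz22}. They prove that definable linear orders have finite rank and embed definably into a lexicographic order. Their proofs use the degrees of counting polynomials and bounded steps inside definable sets, as does our Lemma~\ref{lem:thin}. They do not consider acceleration or proof trees. Lemma~\ref{lem:progressions} uses Graver bases \cite{graver}. The proof of Thm.~\ref{thm:uncomputable} turns a tree into a permutation by a depth-first tour, a device known from \cite{cm}. Semilinear but uncomputable reachability sets are known for lossy counter machines \cite{mayr}, which are nondeterministic.

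\subsubsection*{Conclusion.}
Nested acceleration of shifts captures exactly the definable families of proofs, and its nesting depth is their degree. Our results concern termination. We have not implemented the calculus and make no claim about its efficiency. Since it computes least models, it cannot prove satisfiability if only a larger model is definable. Natural next steps are goal-directed fair strategies, and an analogous theorem for techniques that learn polynomial or exponential constraints.

\appendix

\section{Additional Definitions}

\begin{definition}[Partial Proof]
A \emph{partial $\Gamma$-proof} is defined like a $\Gamma$-proof, except that some leaves other than the root may be declared \emph{holes}, on which no condition is imposed. It \emph{proves} $b_1,\dots,b_r\imp a$ if $a$ is the label of the root and $b_1,\dots,b_r$ are the labels of the holes from left to right. Definable families of partial proofs and their degrees are as in Def.~\ref{def:proofs}. The parameter is now the tuple $(b_1,\dots,b_r,a)$, and the set of holes must be definable.
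\end{definition}

\begin{definition}[Tour]
The \emph{tour} of an ordered tree is a linear order on two copies of each node. It consists of the \emph{opening} copy of the root, the tours of the subtrees of its children from left to right, and the \emph{closing} copy of the root. The order of the opening copies is the \emph{preorder}.
\end{definition}

The tours of a definable family of trees form a definable family of linear orders. Indeed, two nodes are either related by ancestry, or they lie below distinct siblings, and this determines the order of their copies.

\section{Auxiliary Lemmas}

\begin{lemma}[Lifting]\label{lem:lift}
Let $\Pi$ and $\Pi'$ be finite.
\begin{enumerate}[label=(\alph*)]
\item For each $B$, the implications proved by partial $\Pi$-proofs with at most $B$ nodes are covered by finitely many clauses from $\res(\Pi)$.
\item If $\Pi'$ covers the definite clauses of $\Pi$, then each clause of $\res(\Pi)$ is covered by finitely many clauses from $\res(\Pi')$.
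\end{enumerate}
\end{lemma}
\begin{proof}
The ground instances of a resolvent arise exactly by substituting a ground instance of one premise for the chosen body atom in a ground instance of the other. By induction, each clause of $\res(\Pi)$ corresponds to a tree shape with a clause of $\Pi$ at each node that is not a hole, and vice versa. Its ground instances are the implications proved by the partial proofs of this shape. There are finitely many shapes with at most $B$ nodes, which gives (a). For (b), every partial $\Pi$-proof is a partial $\Pi'$-proof, so (a) applies.\qed
\end{proof}

\begin{lemma}[Progressions]\label{lem:progressions}
For every definable family of finite sets $(A_p)_p$, there is a finite set $V$ of non-zero vectors with the following property. For every $t\ge1$ there is a $K$ such that each $A_p$ with at least $K$ elements contains $z,z+v,\dots,z+tv$ for some $z$ and some $v\in V$.
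\end{lemma}
\begin{proof}
By \ref{P:simple} and the pigeonhole principle, we may assume that $\{(p,z)\mid z\in A_p\}$ is one simple set $\{b+Un\mid n\in\NN^m\}$. Let $U'$ and $U''$ consist of the rows of $U$ that belong to $p$ and to $z$, respectively. For $g,g'\in\ZZ^m$, write $g\sqsubseteq g'$ if $g_ig_i'\ge0$ and $|g_i|\le|g_i'|$ for all $i$. By Dickson's lemma, the non-zero integer vectors in $\ker U'$ have a finite set $G$ of $\sqsubseteq$-minimal elements. By repeated subtraction, each integer vector $g'\in\ker U'$ is a sum of vectors $g\in G$ with $g\sqsubseteq g'$. Let $V=U''G$. As $U$ is injective, $0\notin V$.

If $|A_p|$ is large, then $A_p$ has two points whose coordinate vectors $n,n'\in\NN^m$ are far apart. We have $n'-n\in\ker U'$. If the distance is large enough in terms of $t$, then some $g\in G$ occurs at least $t$ times in the decomposition of $n'-n$. For $0\le s\le t$, each coordinate of $n+sg$ lies between those of $n$ and $n'$, so $n+sg\in\NN^m$. These vectors yield the progression, with $v=U''g$.\qed
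\end{proof}

\begin{lemma}[Thinning]\label{lem:thin}
Let $(L_p,<)_p$ be a definable family of finite linear orders with $|L_p|=O(\norm p^k)$, where $k\ge1$. Let a definable family of subsets of \emph{marked} elements be given. Then there are a constant $K$ and a definable family $Y_p\subseteq L_p$ with $|Y_p|=O(\norm p^{k-1})$ such that the following holds.

Every interval $J$ of $L_p$ with $|J|>K$ and $J\cap Y_p=\emptyset$ contains elements $z_0<\dots<z_N$ of the form $z_t=z_0+tv$, where $N\ge0$ and $\norm v\le K$, such that
\begin{itemize}
\item at most $K$ elements of $J$ precede $z_0$, and at most $K$ follow $z_N$;
\item all \emph{blocks} $[z_t,z_{t+1})$ have the same size, which is at most $K$, and the same number of marked elements.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h(p,z)$ be the number of elements of $L_p$ before $z$, and let $g(p,z)$ be the number of marked ones among them. By \ref{P:count} and \ref{P:simple}, the set $\{(p,z)\mid z\in L_p\}$ is a finite union of simple sets $C$ on each of which $h$ and $g$ are polynomials. Let $D\ge1$ bound their degrees, and write $C_p=\{z\mid(p,z)\in C\}$.

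For each $C$, apply Lemma~\ref{lem:progressions} with $t=1$ to the sets $J\cap C_p$, where the parameters are $p$ and the endpoints of the interval $J$. By the pigeonhole principle, we get a number $K_0$ and a finite set $V=-V$ of non-zero vectors such that
\begin{quote}
$(*)$\quad any $K_0$ consecutive elements of $L_p$ include two elements $z<z+v$ with $v\in V$ that lie in the same $C_p$.
\end{quote}
Consider the finitely many tuples $\tau=(C,v,j,\delta)$ with $v\in V$, $1\le j<K_0$, and $0\le\delta\le j$. Let $E^\tau_p$ be the set of all $z$ such that $z,z+v\in C_p$ and
\begin{equation}\label{eq:poly}
h(p,z+v)-h(p,z)=j,\qquad g(p,z+v)-g(p,z)=\delta.
\end{equation}
As $j$ and $\delta$ are constants, \eqref{eq:poly} is a first-order statement about the $j$ successors of $z$. So the following family is definable:
\[
Y_p=\bigcup_\tau\{z\in E^\tau_p\mid z+v\notin E^\tau_p\}.
\]
Let $K$ be the maximum of $K_0$ and the norms of the vectors in $V$.

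\smallskip\noindent\emph{The shape of $J$.}
By $(*)$, one of the first $K_0$ elements of $J$ lies in some $E^\tau_p$. Call it $z_0$, and let $z_t=z_0+tv$. If $z_t\in J\cap E^\tau_p$, then $z_{t+1}$ is the $j$-th successor of $z_t$, and $z_{t+1}\in E^\tau_p$ because $z_t\notin Y_p$. Continue until $z_{N+1}\notin J$. Then fewer than $j$ elements of $J$ follow $z_N$, and the blocks are as claimed by \eqref{eq:poly}.

\smallskip\noindent\emph{The size of $Y_p$.}
Fix $\tau$ and $p$ with $E^\tau_p\ne\emptyset$. Write $C=\{b+Un\mid n\in\NN^m\}$, with $U'$ and $U''$ as in Lemma~\ref{lem:progressions}. Since $(0,v)$ is the difference of two points of $C$, we have $(0,v)=Uc$ for some $c\in\ZZ^m\cap\ker U'$.

First, each line $z+\ZZ v$ with $z\in C_p$ contributes at most $D$ points for $\tau$. If $(p,z)=b+Un$, then $z+tv\in C_p$ iff $n+tc\in\NN^m$. So the $t$ with $z+tv,\,z+(t+1)v\in C_p$ form an interval of integers. On this interval, membership of $z+tv$ in $E^\tau_p$ is given by the two equations \eqref{eq:poly}, which are polynomial in $t$ of degree at most $D$. If both hold identically, then the line contributes at most one point. Otherwise, it contains at most $D$ points of $E^\tau_p$.

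It remains to count the lines. Let $W=U''(\ker U')$, computed over $\QQ$. As $U$ is injective, $W$ and $\ker U'$ have the same dimension $r$. We claim that $r\le k$. Let $\mathbf 1=(1,\dots,1)$. For $s\in\NN$, consider the points $b+U(s\mathbf 1+c')$, where $c'\in\ZZ^m\cap\ker U'$ and $|c'_i|\le s$ for all $i$. These are $\Omega(s^r)$ distinct points of $C$ with the same parameter, and this parameter has norm $O(s)$. So $s^r=O(s^k)$, which proves the claim.

The set $C_p$ lies in a translate of $W$, its elements have norm $O(\norm p)$ by \ref{P:choice}, and $v\in W$. Choose $i$ with $v_i\ne0$. Each line $z+\ZZ v$ with $z\in C_p$ contains a point of norm $O(\norm p)$ whose $i$-th coordinate lies in $[0,|v_i|)$. These points lie in $|v_i|$ affine spaces of dimension $r-1$. Each such space projects injectively to some $r-1$ coordinates. So there are $O(\norm p^{r-1})$ lines, and hence $|Y_p|=O(\norm p^{k-1})$.\qed
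\end{proof}

In the next lemma, different steps of a chain may use different clauses and unrelated values of the local variables.

\begin{lemma}[Chains]\label{lem:chains}
Let $\Lambda$ be a finite set of linear clauses and $v\in\ZZ^d$. Consider all implications $x\imp x+Nv$ with $N\ge1$ such that $x+tv\imp x+(t+1)v$ is covered by $\Lambda$ for all $0\le t<N$. They are covered by finitely many clauses from $\res(\Lambda\cup\acc(\Lambda))$.
\end{lemma}
\begin{proof}
Let $G$ be the set of all $x$ such that $x\imp x+v$ is covered by $\Lambda$. By \ref{P:choice}, choose definably for each $x\in G$ a clause $\phi_x\in\Lambda$ and values $\zeta(x)$ of its local variables that witness this. Partition $G$ into finitely many definable \emph{pieces} on which $\phi_x$ is constant and $\zeta$ is affine. By \ref{P:qe}, all pieces together are described by some number $q$ of inequalities and by congruences modulo some $M\ge1$.

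Along $x,x+v,\dots,x+(N-1)v$, each inequality changes its truth value at most once. So the $N$ steps split into at most $q+1$ intervals, within each of which the piece of $x+tv$ is periodic in $t$ with period $M$. Take such an interval, starting at the point $y$. Cut it into $N'$ groups of $M$ steps and fewer than $M$ remaining steps.

Suppose that $N'\ge2$. Let $\phi\in\res(\Lambda)$ be the composition of $\phi_y,\dots,\phi_{y+(M-1)v}$. Its local variables are the $M-1$ intermediate states and the local variables of these $M$ clauses. Every group is a ground instance of $\phi$, witnessed by its intermediate states and the values of $\zeta$. From one group to the next, each intermediate state grows by $Mv$, and each value of $\zeta$ grows by the image of $Mv$ under the linear part of $\zeta$ on the respective piece. So the local variables grow by a constant integer vector $w$. Hence $y\imp y+N'Mv$ is a ground instance of $\accel_{Mv,w}(\phi)$. Both $\phi$ and $w$ are determined by a sequence of $M$ pieces, so only finitely many accelerated clauses arise.

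Whether $N'\ge2$ or not, the interval is a composition of at most $2M$ ground instances of these clauses and those of $\Lambda$. So $x\imp x+Nv$ is a composition of at most $2M(q+1)$ such instances, and Lemma~\ref{lem:lift}~(a) applies.\qed
\end{proof}

\section{Missing Proofs}

\subsubsection*{Proof of Theorem~\ref{thm:sound}.}
Resolvents and traceable accelerations are consequences of their premises. So $I(\Pi)\subseteq M(\Phi)$ in every state. If $I(\Pi)$ is a model of $\Phi$, then it also contains $M(\Phi)$. If $I(\Pi)$ violates a query, then so does $M(\Phi)$.

Let $\Phi$ be unsatisfiable. Then finitely many atoms of $M(\Phi)$ together violate a query. By Lemma~\ref{lem:lift}~(a), they are covered by finitely many facts from $\res(\Phi)$. In an infinite fair derivation, they would eventually belong to $I(\Pi)$, so \textsc{Refute} would be applicable. Hence a fair derivation is finite, and by soundness it ends in $\unsat$.\qed

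\subsubsection*{Proof of Lemma~\ref{lem:compress}.}
Let $(T_a)_{a\in S}$ be the given family, and let $\beta$ be the maximal number of body atoms of a clause in $\Pi$. By appending each label to its node, we may assume that the labeling is a coordinate projection $\lambda$. Below, \emph{bounded} means bounded independently of $a$.

\smallskip\noindent\emph{Step 1: Subtrees without selected nodes are small.}
Apply Lemma~\ref{lem:thin} to the tours of the trees $T_a$, with the opening copies marked. Let $Y^1_a$ consist of the root and all nodes that have a copy in the resulting set. Then $|Y^1_a|=O(\norm a^{k-1})$. We claim that if a node has no descendant in $Y^1_a$, counting the node itself, then its subtree has bounded size.

The tour $J$ of this subtree is an interval to which Lemma~\ref{lem:thin} applies, unless $|J|\le K$, in which case we are done. Let the \emph{weight} of a set of copies be the number of its opening copies minus the number of its closing copies. Then $J$ has weight $0$. All $N$ blocks have the same weight $\varepsilon$, where we set $\varepsilon=0$ if $N=0$. At most $2K+1$ elements of $J$ lie outside the blocks. Therefore $|N\varepsilon|\le2K+1$.

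If $\varepsilon\ne0$, then $N\le2K+1$, so $|J|$ is bounded. If $\varepsilon=0$, then every prefix of $J$ has weight at most $2K+1$. So every branch of the subtree has at most $2K+1$ nodes. As each node has at most $\beta$ children, the size is again bounded.

\smallskip\noindent\emph{Step 2: The new trees.}
Let $\Sigma_a$ be the set of nodes that have a descendant in $Y^1_a$. It is closed under ancestors, and its leaves are in $Y^1_a$. Apply Lemma~\ref{lem:thin} to the sets $\Sigma_a$ in preorder, with no marked elements. We obtain sets $Y^2_a$ and a constant $K'$. Let $Y_a$ consist of $Y^1_a$, $Y^2_a$, and all nodes with at least two children in $\Sigma_a$. A tree has fewer such nodes than leaves, so $|Y_a|=O(\norm a^{k-1})$.

Let $T'_a$ be the tree with the nodes $Y_a$ that inherits ancestry, preorder, and labels from $T_a$. These trees form a definable family of degree $k-1$, and $T'_a$ has the root label $a$. It remains to cover the implications at their nodes by a finite $\Pi'\subseteq\res(\Pi\cup\acc(\Pi))$.

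\smallskip\noindent\emph{Step 3: Paths between selected nodes.}
Every node of $\Sigma_a\setminus Y_a$ has exactly one child in $\Sigma_a$. Let $u\in Y_a$, and let $u_1\in\Sigma_a$ be a child of $u$ in $T_a$. Then $u_1$ starts a unique downward path $u_1,\dots,u_m$ in $\Sigma_a$ such that $u_m$ is its only node in $Y_a$. The children of $u$ in $T'_a$ are exactly these nodes $u_m$. Suppose that $m>1$. We cover the implication $\lambda(u_m)\imp\lambda(u_1)$.

By Step 1, the subtrees that hang off $u_1,\dots,u_{m-1}$ outside $\Sigma_a$ have bounded size. So for $1\le i<i'\le m$ with $i'-i\le K'+1$, the implication $\lambda(u_{i'})\imp\lambda(u_i)$ has a partial $\Pi$-proof of bounded size. By Lemma~\ref{lem:lift}~(a), one finite set $\Lambda\subseteq\res(\Pi)$ of linear clauses covers all these implications, for all $a$ and all such paths. This settles the case $m-1\le K'$.

Otherwise, $u_1,\dots,u_{m-1}$ is an interval of the preorder of $\Sigma_a$ that is disjoint from $Y^2_a$ and has more than $K'$ elements. Let $z_0,\dots,z_N$ and $v$ be as in Lemma~\ref{lem:thin}. Then $\Lambda$ covers
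\[
\lambda(u_m)\imp\lambda(z_N),\qquad\lambda(z_{t+1})\imp\lambda(z_t)\ \text{ for }0\le t<N,
\]
and also $\lambda(z_0)\imp\lambda(u_1)$ unless $z_0=u_1$. As $\lambda$ is linear, $\lambda(z_t)=\lambda(z_{t+1})-\lambda(v)$. So if $N\ge1$, then Lemma~\ref{lem:chains} with the shift $-\lambda(v)$ covers $\lambda(z_N)\imp\lambda(z_0)$. There are finitely many $v$ with $\norm v\le K'$, and $\acc(\Lambda)\subseteq\acc(\Pi)$. Hence there is a fixed finite set $\Lambda'\subseteq\res(\Pi\cup\acc(\Pi))$ such that $\lambda(u_m)\imp\lambda(u_1)$ is always a composition of at most three ground instances of $\Lambda'$.

\smallskip\noindent\emph{Step 4: The new clauses.}
The implication at a node $u$ of $T'_a$ arises from the implication at $u$ in $T_a$ as follows. For each child outside $\Sigma_a$, attach its subtree, which has bounded size. For each child in $\Sigma_a\setminus Y_a$, attach the at most three instances from Step 3. The result is a partial $(\Pi\cup\Lambda')$-proof of bounded size whose holes carry the labels of the children of $u$ in $T'_a$. Lemma~\ref{lem:lift}~(a) yields $\Pi'$.\qed

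\subsubsection*{Proof of Theorem~\ref{thm:depth}.}
(a)$\Rightarrow$(b) holds as $D_k\subseteq D_k^{\mathit{tr}}$.

(b)$\Rightarrow$(c). We show that the ground instances of each $\phi\in D^{\mathit{tr}}_k$ have a definable family of partial $\Phi$-proofs of degree $k$. We use induction on the construction of $\phi$. For $\phi\in\Phi$, take a root whose children are holes.

If $\phi$ is a resolvent, choose the resolved atom as a definable function of the ground instance of $\phi$. Its norm is linear in that of the instance by \ref{P:choice}. Plug the partial proof for one premise into the corresponding hole of the other, and keep the two node sets apart by a tag and padding. This preserves definability, and the sizes add up.

Let $\phi$ be a traceable acceleration of $\phi'\in D^{\mathit{tr}}_{k-1}$, and let $x\imp y$ be a ground instance of $\phi$. Let $N$ and $x_t$ be as in Def.~\ref{def:traceable}. By \ref{P:choice}, $N$ and all $\norm{x_t}$ with $0\le t\le N$ are $O(\norm{(x,y)})$. Let $P_t$ be the partial proof of $x_t\imp x_{t+1}$ from the family for $\phi'$. For $1\le t<N$, plug $P_{t-1}$ into the hole of $P_t$. The nodes of the result are the pairs $(t,u)$ with $u$ in $P_t$, except for the filled holes. Such a pair is an ancestor of $(t',u')$ iff either $t=t'$ and $u$ is an ancestor of $u'$, or $t>t'$ and $u$ is an ancestor of the hole of $P_t$. Labels and the order of siblings are inherited. So the family is definable, and the size is $N\cdot O(\norm{(x,y)}^{k-1})=O(\norm{(x,y)}^k)$.

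Finally, for $a\in S$, use the first of the finitely many given facts that has $a$ as a ground instance.

(c)$\Rightarrow$(a). If $\Pi\subseteq D_j$, then $\res(\Pi\cup\acc(\Pi))\subseteq D_{j+1}$. So $k$ applications of Lemma~\ref{lem:compress} give a finite $\Pi\subseteq D_k$ and $\Pi$-proofs of bounded size for all atoms of $S$. By Lemma~\ref{lem:lift}~(a), $S$ is covered by finitely many facts from $\res(\Pi)\subseteq D_k$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:termination}.}
(b)$\Rightarrow$(a) holds as fair derivations exist.

(a)$\Rightarrow$(c). All definite clauses of the last state $\Pi$ lie in some $D_k$, and $I(\Pi)=M(\Phi)$ by Thm.~\ref{thm:sound}.

(c)$\Rightarrow$(d). The ground instances of facts from $D_k$ lie in $M(\Phi)$. So $M(\Phi)$ equals the set of ground instances of finitely many facts, and it is definable. Apply Thm.~\ref{thm:depth}.

(d)$\Rightarrow$(b). By Thm.~\ref{thm:sound}, no derivation ends in $\unsat$. Assume that $\Phi=\Pi_0\leadsto\Pi_1\leadsto\cdots$ is an infinite fair derivation. Say that $k$ is \emph{good} if there are an index $i$ and a finite $\Pi\subseteq\res(\Pi_i)$ such that $M(\Phi)$ has a definable family of $\Pi$-proofs of degree $k$. By (d), some $k$ is good.

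Let $k\ge1$ be good. Lemma~\ref{lem:compress} gives a family of $\Pi'$-proofs of degree $k-1$, where $\Pi'\subseteq\res(\Pi_i\cup A)$ for some finite $A\subseteq\acc(\Pi_i)$. By fairness, some $\Pi_{i'}$ with $i'\ge i$ covers $A$. By Lemma~\ref{lem:lift}~(b), a finite $\Pi''\subseteq\res(\Pi_{i'})$ covers $\Pi'$. Every $\Pi'$-proof is then a $\Pi''$-proof, so $k-1$ is good.

Hence $0$ is good. By Lemma~\ref{lem:lift}~(a), $M(\Phi)$ is covered by finitely many facts from some $\res(\Pi_i)$. By fairness, $M(\Phi)\subseteq I(\Pi_{i'})$ for some $i'$. So $I(\Pi_{i'})=M(\Phi)$, which is a model as $\Phi$ is satisfiable. Thus \textsc{Prove} is applicable, which contradicts fairness.\qed

\subsubsection*{Proof of Theorem~\ref{thm:paths}.}
We have $M(\Phi)=\{a\mid a\succeq a\}$, so the vertices and edges of the dependency graph are definable. As finitely many paths start in each vertex, the graph is acyclic and each vertex reaches finitely many others.

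For $a\succeq b$, let $\Fk(a,b)$ be the set of all $c$ with $a\succeq c$ that have two different outgoing edges whose targets both reach $b$. This is a definable family of finite sets. If $\Fk(a,b)=\emptyset$, then there is exactly one path from $a$ to $b$, because two different paths would separate at such a vertex.

Moreover, there are at least $|\Fk(a,b)|$ paths from $a$ to $b$. To see this, fix for each vertex $c\ne b$ with $c\succeq b$ a default edge whose target reaches $b$. For $c\in\Fk(a,b)$, go from $a$ to $c$, take a non-default edge whose target reaches $b$, and continue along default edges. Then $c$ is the source of the last non-default edge, so these paths are distinct.

\smallskip\noindent\emph{Step 1: There is a $B$ such that no chain $a_0\succeq\dots\succeq a_B$ has $\Fk(a_{i-1},a_i)\ne\emptyset$ for all $1\le i\le B$.}
Assume that there are arbitrarily long such chains. Choose $c_i\in\Fk(a_{i-1},a_i)$. Then $a_{i-1}\succeq c_i\succeq a_i$ and $c_i\ne a_i$, so the $c_i$ are distinct. Also, $c_i\in\Fk(a_l,a_m)$ whenever $l<i\le m$. By passing to subchains, we get for every $K$ a chain $a_0\succeq\dots\succeq a_{k+1}$ with $|\Fk(a_{i-1},a_i)|\ge K$ for all $i$.

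Let $V$ be given by Lemma~\ref{lem:progressions} for the family $\Fk$. For $t\ge1$, let $Q_t$ be the set of chains $a_0\succeq\dots\succeq a_{k+1}$ such that each $\Fk(a_{i-1},a_i)$ contains a progression $z,z+v,\dots,z+tv$ with $v\in V$. Every $Q_t$ is non-empty. Since $V$ is finite, $(Q_t)_t$ is a definable family. By \ref{P:choice}, $Q_t$ contains a chain with $\norm{a_0}=O(t)$. But at least $(t+1)^{k+1}$ paths lead from $a_0$ through $a_1,\dots,a_k$ to $a_{k+1}$. For large $t$, this contradicts the bound $O(\norm{a_0}^k)$.

\smallskip\noindent\emph{Step 2: Naming paths.}
Decompose a path from $a$ as $\sigma_0e_1\sigma_1\cdots e_m\sigma_m$, where the $e_i$ are edges. Here $\sigma_i$ is the longest prefix of the remaining path whose endpoints $s_i$ and $t_i$ satisfy $\Fk(s_i,t_i)=\emptyset$. The empty prefix qualifies, by acyclicity. By maximality, $\Fk(s_{i-1},s_i)\ne\emptyset$ for $1\le i\le m$. So $m<B$ by Step 1.

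A \emph{code} for $a$ is a tuple $(m,s_0,t_0,j_1,s_1,t_1,\dots,j_m,s_m,t_m)$ with $m<B$, padded to a fixed length, that satisfies the following: $s_0=a$; $s_i\succeq t_i$ and $\Fk(s_i,t_i)=\emptyset$ for all $i$; and $(t_{i-1},j_i,s_i)$ is an edge for all $i\ge1$. The codes form a definable family. Each code describes a unique path from $a$, and each such path has a code.

An edge $(c,j,c')$ lies on the described path iff it is one of the $(t_{i-1},j_i,s_i)$, or $s_i\succeq c$ and $c'\succeq t_i$ for some $i$. So the edge set is definable from the code. In an acyclic graph, one path from $a$ is a prefix of another iff its edge set is contained in that of the other. Hence the prefix order and equality of paths are definable on codes. By \ref{P:choice}, we definably select one code for each path.

\smallskip\noindent\emph{Step 3: The proofs.}
By \ref{P:choice}, choose definably for each $c\in M(\Phi)$ one ground instance $b_1,\dots,b_r\imp c$ of $\Phi$ with $b_1,\dots,b_r\in M(\Phi)$. Call the edges $(c,i,b_i)$ \emph{chosen}. The nodes of $T_a$ are the selected codes of those paths from $a$ that consist of chosen edges. Ancestry is the prefix order, the label of a path is its last vertex, and siblings are ordered by the index of their last edge. All of this is definable. The tree $T_a$ has $O(\norm a^k)$ nodes, and the children of each node form the chosen instance for its label. So $T_a$ is a $\Phi$-proof of $a$.\qed

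\subsubsection*{Proof of Theorem~\ref{thm:uncomputable}.}
We reduce from the halting problem for deterministic two-counter machines whose initial configuration $c_0$ has both counters zero. We may assume that the step function $s$ is total and changes each counter by at most one. Let the machine clear its counters before halting, pass once through a configuration $c_h\ne c_0$ with both counters zero, and then idle in a different state. Then $s^n(c_0)=c_h$ holds for exactly one $n\ge1$ if the machine halts, and for no $n$ otherwise.

For $n\ge1$, let $H_n$ be the following finite tree. Besides a root, its nodes are the pairs $(t,c)$ where $0\le t\le n$ and both counters of the configuration $c$ are at most $t$. The parent of $(t,c)$ is $(t+1,s(c))$ if $t<n$, and the root if $t=n$. Siblings are ordered lexicographically.

Let $\sigma_n$ map each element of the tour of $H_n$ to the next one, and the last to the first. This only involves parents, first children, and next siblings, so it is definable uniformly in $n$. Let $\alpha$ be the opening copy of $(0,c_0)$, and let $\beta$ and $\gamma$ be the opening and closing copies of $(n,c_h)$. Their cyclic order under $\sigma_n$ is $\beta,\alpha,\gamma$ if $s^n(c_0)=c_h$, and $\beta,\gamma,\alpha$ otherwise.

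Let $\sigma_n'$ agree with $\sigma_n$, except that
\[
\sigma_n'(\alpha)=\sigma_n(\beta),\qquad\sigma_n'(\beta)=\sigma_n(\gamma),\qquad\sigma_n'(\gamma)=\sigma_n(\alpha).
\]
For the order $\beta,\alpha,\gamma$, each of the arcs $(\beta,\alpha]$, $(\alpha,\gamma]$, and $(\gamma,\beta]$ is a cycle of $\sigma_n'$. For the order $\beta,\gamma,\alpha$, the arcs $(\beta,\gamma]$, $(\alpha,\beta]$, and $(\gamma,\alpha]$ are joined in this sequence into a single cycle.

Let $R$ relate $(n,z)$ to $(n,\sigma_n'(z))$. It is deterministic, and a formula for it can be computed from the machine. Let $E$ be the definable relation that consists of the identity and all pairs $((n,z),(n,z'))$ with $z$ and $z'$ in the tour of $H_n$. If the machine does not halt, then $R^*=E$. If it halts, then $R^*$ results from $E$ by removing a non-empty finite set of pairs. So $R^*$ is definable in both cases. Given a formula for $R^*$, we could decide whether $R^*=E$ by \ref{P:qe}, and thus whether the machine halts.\qed

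\end{document}
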